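\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{esint}
\usepackage{enumitem}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{condition}[equation]{Condition}
\numberwithin{equation}{section}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\tr}{\operatorname{tr}}
\DeclareMathOperator*{\esssup}{ess\,sup}
\providecommand{\abs}[1]{\lvert#1\rvert}
\providecommand{\norm}[1]{\lVert#1\rVert}
\renewcommand{\vec}[1]{\boldsymbol{#1}}

\begin{document}
\title[Regular points for non-divergence form equations in $\bR^2$]
{Regular boundary points for elliptic equations in non-divergence form: A short proof in two dimensions}
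\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dong, Kim, and Kim (arXiv:2504.00190) proved that a planar elliptic operator $L$ in non-divergence form, with principal coefficients of Dini mean oscillation, has the same regular boundary points as the Laplacian.
We give a short proof under the same hypotheses.
One explicit test function yields the leading term of the Green's function in a disk, and this term suffices to transfer regularity from either operator to the other.
The proof uses no regularity theory for the adjoint equation, no Harnack inequality, no $L$-capacity, and no Wiener test.
\end{abstract}
\maketitle

\section{Introduction}

Let $\Omega\subset\bR^2$ be a bounded open set, and consider the operator
\[
Lu=a^{ij}D_{ij}u+b^iD_iu+cu,
\]
where repeated indices are summed.
The matrix $\bA=(a^{ij})$ is symmetric, uniformly elliptic, and of Dini mean oscillation.
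The other coefficients may be unbounded: $\vec b\in L^{p_0}_{\rm loc}$ and $0\ge c\in L^{p_0/2}_{\rm loc}$ with $p_0>2$.
We are concerned with the regular points of $\partial\Omega$, where Perron solutions of $Lu=0$ attain their continuous boundary data.

Wiener \cite{Wiener} characterized these points for the Laplacian.
Littman, Stampacchia, and Weinberger \cite{LSW63} showed that divergence form operators with measurable coefficients have the same regular points.
In non-divergence form this remains true for H\"older coefficients (Herv\'e \cite{Herve}) and for Dini continuous coefficients (Krylov \cite{Krylov67}), but not for all continuous ones (Miller \cite{Miller}).
Dong, Kim, and Kim proved it under the Dini mean oscillation condition, first in dimensions $d\ge3$ \cite{DKK25a} and then in the plane \cite{DKK25b}.

The proof in \cite{DKK25b} has two parts.
The first gives two-sided bounds for the Green's function.
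It relies on the planar Green's function and its gradient bound from \cite{DK21}, the continuity of adjoint solutions \cite{DEK18}, and a Harnack inequality for the adjoint equation.
The second part removes $c$, develops capacitary potentials and measures for $L$, proves a Wiener test for $L$, and compares it with the classical test.
More recently, Kim \cite{Kim26} gave a short proof of the Wiener test for the Laplacian.
Jung, Kim, and Lee \cite{JKL26} obtained a parabolic version of the equivalence, without lower-order terms, from two-sided Gaussian bounds.

We replace both parts by direct arguments.
For the first, we test the Green's function $G$ of a disk against a regularization of
\begin{equation}\label{eq_param}
z\mapsto-\tfrac12\log\bigl(\bA_{\abs{z-y}}(y)^{-1}(z-y)\cdot(z-y)\bigr),
\end{equation}
where $\bA_r$ is the mollification of $\bA$ at scale $r$.
Freezing the coefficients at the pole would leave an error of size $\abs{\bA(z)-\bA(y)}/\abs{z-y}^2$, which calls for Dini continuity.
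With \eqref{eq_param}, the error on an annulus of radius $r$ is bounded in $L^1$ by the mean oscillation at scale $r$, so it is integrable by hypothesis.
An absorption argument then gives
\[
2\pi\sqrt{\det\bA(y)}\;G(x,y)=(1+o(1))\log\frac1{\abs{x-y}}\qquad\text{as }\abs{x-y}\to0,
\]
uniformly away from the boundary of the disk.
For the second part, we observe that a charge on a small planar set has small total mass if its logarithmic potential is at most $1$.
Its suitably normalized potentials for $L$ and for $\Delta$ are therefore uniformly close.
This proves both implications by the same argument.

Besides standard real and functional analysis, we use two results: the $W^{2,q}$ theory of \cite{Krylov21}, which is also used in \cite{DKK25b}, and Frostman's theorem on logarithmic potentials.
Neither involves a Dini condition.

Several of the ideas have precedents.
The function \eqref{eq_param} is a variant of Levi's parametrix \cite{Levi}.
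Molero, Mourgoglou, Puliatti, and Tolsa \cite{MMPT} compare fundamental solutions with those of averaged matrices for divergence form operators of Dini mean oscillation type.
For non-divergence operators and $d\ge3$, asymptotics at the pole were obtained by other methods by Maz'ya and McOwen \cite{MM} and, under Dini mean oscillation, by Dong, Kim, and Lee \cite{DKL}.
Comparing regular points through Green's functions goes back to \cite{Herve,LSW63}.
Testing regularity with a tent function, and using one minus an equilibrium potential as an approximate barrier, are classical devices that also appear in \cite{DKK25b,JKL26,Kim26}.

Section \ref{sec_main} states the results, and Section \ref{sec_prelim} fixes the hypotheses and definitions.
We estimate the Green's function in Section \ref{sec_green} and compare regular points in Section \ref{sec_reg}.

\section{Main results}\label{sec_main}

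The first statement is the main theorem of \cite{DKK25b}.

\begin{theorem}[Theorem \ref{thm_reg}]
Let $\Omega\subset\bR^2$ be a bounded open set, and let $L$ satisfy Conditions \ref{cond1} and \ref{cond2}.
Then $L$ and $\Delta$ have the same regular points on $\partial\Omega$.
\end{theorem}

It is deduced from the following estimate, in which $G$ is the Green's function of $L$ in a disk $B\supset\overline\Omega$, dilated to have radius $1/8$.

\begin{theorem}[Theorem \ref{thm_green}]
Let $L$ satisfy Conditions \ref{cond1} and \ref{cond2}.
For each $\epsilon>0$ there is a constant $C_\epsilon$ such that, for every $x\in B$ and almost every $y\in B$,
\[
\left\lvert2\pi\sqrt{\det\bA(y)}\,G(x,y)-\log\frac1{\abs{x-y}}\right\rvert
\le\epsilon\log\frac1{\abs{x-y}}+C_\epsilon+\log\frac1{\dist(y,\partial B)}.
\]
\end{theorem}

We do not revisit the further results of \cite{DKK25b} on solvability, Green's functions, and H\"older estimates in regular domains.

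\section{Preliminary}\label{sec_prelim}

Fix a disk $B=B_R(0)$ containing $\overline\Omega$, and put $\mathcal B=B_{2R}(0)$.

\begin{condition}\label{cond1}
The coefficients are measurable on $\bR^2$.
The matrix $\bA$ is symmetric, with eigenvalues in $[\lambda,\lambda^{-1}]$ for some $\lambda\in(0,1]$.
Moreover $c\le0$, and $\norm{\vec b}_{L^{p_0}(\mathcal B)}+\norm{c}_{L^{p_0/2}(\mathcal B)}\le\Lambda<\infty$ for some $p_0\in(2,\infty)$.
\end{condition}

\begin{condition}\label{cond2}
With $\bar\bA_{x,r}$ denoting the average of $\bA$ over $\mathcal B\cap B_r(x)$, we have
\[
\int_0^1\frac{\omega_\bA(r)}r\,dr<\infty,\qquad\text{where}\quad
\omega_\bA(r)=\sup_{x\in\mathcal B}\fint_{\mathcal B\cap B_r(x)}\abs{\bA-\bar\bA_{x,r}}.
\]
\end{condition}

Dilations preserve this class of operators and the notion of a regular point.
We may therefore take $R=1/8$, so that
\[
\ell(x,y):=\log\frac1{\abs{x-y}}\ge1\qquad\text{for }x,y\in\overline B.
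\]
We also fix $q$ with $1<q<2p_0/(p_0+2)$.
Then $q<2$ and $q<p_0/2$.
On a disk, $W^{2,q}$ embeds in $W^{1,2q}$, and compactly in the functions continuous up to the boundary.

\subsection{Mollified coefficients}
Let $0\le\eta\in C_c^\infty(B_1(0))$ have integral $1$.
Set $\eta_r=r^{-2}\eta(\cdot/r)$ and $\bA_r=\bA*\eta_r$, and let primes denote derivatives in $r$.
The eigenvalues of $\bA_r$ lie in $[\lambda,\lambda^{-1}]$.
The kernels $\eta_r$, $r\eta_r'$, and $r^2\eta_r''$ are supported in $B_r(0)$ and bounded by $Cr^{-2}$, and the last two have integral zero.
Hence, for every constant matrix $\bA^\circ$ and $s/2\le r\le s$,
\begin{equation}\label{eq_moll}
\abs{\bA_r(y)-\bA^\circ}+r\abs{\bA_r'(y)}+r^2\abs{\bA_r''(y)}\le C\fint_{B_s(y)}\abs{\bA-\bA^\circ}.
\end{equation}
In particular $\abs{\bA_r'}\le C\omega_\bA(r)/r$ on $\overline B$ for $r<R$, so $\bA_r$ converges uniformly on $\overline B$ as $r\to0$.
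After a change on a null set, $\bA$ equals this limit and is continuous on $\overline B$.

\subsection{Strong solutions in a disk}
We quote \cite[Theorem 4.2, Corollary 4.3, and Theorem 2.11]{Krylov21} with $d=2$ and $p=q$.
To match the setting there, extend $\bA|_{\overline B}$ by nearest-point projection and $\vec b|_B$, $c|_B$ by zero.

\begin{proposition}[Krylov]\label{prop_krylov}
Assume Condition \ref{cond1}, let $\bA$ be continuous on $\overline B$, and let $\cD\subset B$ be a disk.
\begin{enumerate}[leftmargin=*,label=\textup{(\alph*)}]
\item The map $-L:W^{2,q}(\cD)\cap W^{1,q}_0(\cD)\to L^q(\cD)$ is bounded and has a bounded inverse $G_\cD$.
\item If $f\ge0$, then $G_\cD f\ge0$.
\item If $u\in W^{2,q}(B)$ and $Lu=0$ in $B_{3r}(x)\subset B$, then $\norm{u}_{W^{2,q}(B_r(x))}\le C\norm{u}_{L^q(B_{2r}(x))}$, with $C$ independent of $u$.
\end{enumerate}
\end{proposition}

For $x\in\cD$, the functional $f\mapsto G_\cD f(x)$ on $L^q(\cD)$ is bounded, positive, and nonzero.
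Thus
\[
G_\cD f(x)=\int_\cD G_\cD(x,y)f(y)\,dy
\]
for some nonnegative, nonzero $G_\cD(x,\cdot)\in L^{q'}(\cD)$, where $q'=q/(q-1)$.
This is what we mean by the Green's function. We write $G=G_B$.

\begin{lemma}\label{lem_rep}
In the setting of Proposition \ref{prop_krylov}, for each $x\in\cD$ there is a positive measure $\mu_\cD^x$ on $\partial\cD$, of mass at most $1$, such that
\begin{equation}\label{eq_rep}
v(x)=\int_{\partial\cD}v\,d\mu^x_\cD-\int_\cD G_\cD(x,z)Lv(z)\,dz,\qquad v\in W^{2,q}(\cD).
\end{equation}
\end{lemma}

\begin{proof}
The function $h=v+G_\cD(Lv)$ satisfies $Lh=0$ and equals $v$ on $\partial\cD$.
Let $m>\max_{\partial\cD}v_+$ and $\Phi(s)=(s-m)_+^3$.
Then $\Phi(h)\in W^{2,q}(\cD)$ vanishes near $\partial\cD$, and
\[
L(\Phi(h))=\Phi''(h)\,\bA Dh\cdot Dh+c\,\bigl(\Phi(h)-h\Phi'(h)\bigr)\ge0.
\]
So $\Phi(h)\le0$ by (b), and hence $h(x)\le\max_{\partial\cD}v_+$.
Applying this to $\pm v$, we see that $h(x)$ is a linear functional of $v|_{\partial\cD}$ which extends by density to a positive functional on $C(\partial\cD)$ of norm at most $1$.
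The Riesz representation theorem gives $\mu^x_\cD$.
\end{proof}

\subsection{Perron solutions}

\begin{definition}
An \emph{$L$-supersolution} is a lower semicontinuous function $v:\Omega\to(-\infty,\infty]$, finite somewhere in each component, such that $v(x)\ge\int v\,d\mu^x_\cD$ for all disks $\cD\Subset\Omega$ and all $x\in\cD$.
It is an \emph{upper function} for $\varphi\in C(\partial\Omega)$ if $\liminf_{x\to z}v(x)\ge\varphi(z)$ for all $z\in\partial\Omega$.
The infimum of the upper functions is denoted by $\overline H_\varphi$, and $\underline H_\varphi=-\overline H_{-\varphi}$.
A point $x_0\in\partial\Omega$ is \emph{regular} if $\overline H_\varphi(x)\to\varphi(x_0)$ as $x\to x_0$ in $\Omega$, for every $\varphi\in C(\partial\Omega)$.
\end{definition}

Using $\underline H_\varphi$ instead gives the same regular points.
For $c\equiv0$ these are the notions of \cite[Section 3.3]{DKK25a} and \cite{DKK25b}.
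Those papers treat general $c$ by dividing by a positive solution in $\mathcal B$, which maps supersolutions to supersolutions and does not change the regular points.

We need two elementary facts.
First, by \eqref{eq_rep}, every $v\in W^{2,q}_{\rm loc}(\Omega)$ with $Lv\le0$ is an $L$-supersolution.
Second,
\begin{equation}\label{eq_order}
-\overline H_{-\varphi}\le\overline H_\varphi.
\end{equation}
To check this, let $v$ be the sum of upper functions for $\varphi$ and $-\varphi$, and let $\sigma=1+G1\ge1$.
Since $L\sigma\le-1$, formula \eqref{eq_rep} gives $\sigma(x)>\int\sigma\,d\mu^x_\cD$.
If $v$ were negative somewhere, $v/\sigma$ would attain a minimum $-m<0$ at some $x\in\Omega$.
For a disk with $x\in\cD\Subset\Omega$, we would get $v(x)\ge-m\int\sigma\,d\mu^x_\cD>-m\sigma(x)=v(x)$.
So $v\ge0$, which proves \eqref{eq_order}.

\section{Green's function in a disk}\label{sec_green}

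In this section, $C$ and the constants in $O(\cdot)$ depend only on $\lambda$, $\Lambda$, $p_0$, $q$, $\omega_\bA$, and an upper bound for the norm of $G:L^q(B)\to W^{2,q}(B)$.
In particular, $\norm{G(x,\cdot)}_{L^{q'}(B)}\le C$.
For $z\ne y$ and $r=\abs{z-y}$, set
\[
k(z,y)=r^{-2}\bigl(\abs{\bA(z)-\bA_r(y)}+r\abs{\bA_r'(y)}+r^2\abs{\bA_r''(y)}\bigr).
\]
By \eqref{eq_moll}, $k(z,y)\le Cr^{-2}$.
We first show that $k$ controls the error made by \eqref{eq_param}.

\begin{lemma}\label{lem_param}
Fix $y\in B$ and $0<t<1$. Define $Q(y)=0$ and
\[
Q(z)=\bA_{\abs{z-y}}(y)^{-1}(z-y)\cdot(z-y),\qquad
P_t=-\tfrac12\log(Q+t^2),\qquad
J_t=\frac{2t^2}{(Q+t^2)^2}.
\]
Then $P_t\in W^{2,\infty}(B)$, and there is a function $F_y$ with $\norm{F_y}_{L^q(B)}\le C$ such that
\[
\abs{LP_t+J_t}\le Ck(\cdot,y)+F_y\quad\text{a.e. in }B.
\]
\end{lemma}

\begin{proof}
Write $\xi=z-y$, $r=\abs\xi$, $\bN=\bA_r(y)^{-1}$, and $e=r^2k(z,y)\le C$.
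We have
\[
\lambda r^2\le Q\le\lambda^{-1}r^2,\qquad r\abs{\bN'}+r^2\abs{\bN''}\le Ce,\qquad\bA(z)\bN=\mathbf I+O(e).
\]
Differentiating $Q=\bN\xi\cdot\xi$ at $z\neq y$ gives
\[
DQ=2\bN\xi+(\bN'\xi\cdot\xi)\,\xi/r=2\bN\xi+O(er),\qquad D^2Q=2\bN+O(e).
\]
Thus $Q$ and $P_t$ belong to $W^{2,\infty}(B)$.
Since $\tr\mathbf I=2$, we also get
\[
a^{ij}D_{ij}Q=4+O(e),\qquad a^{ij}D_iQD_jQ=4Q+O(er^2).
\]
Consequently,
\[
a^{ij}D_{ij}P_t=-\frac{a^{ij}D_{ij}Q}{2(Q+t^2)}+\frac{a^{ij}D_iQD_jQ}{2(Q+t^2)^2}=-J_t+O(er^{-2}).
\]
The lower-order terms of $LP_t$ are bounded by $F_y=C\abs{\vec b}/r+C\abs c\,\ell(\cdot,y)$.
H\"older's inequality gives $\norm{F_y}_{L^q(B)}\le C$, because $1/q>1/p_0+1/2$ and $q<p_0/2$.
\end{proof}

Next, the Dini condition makes this error small against the logarithm.

\begin{lemma}\label{lem_small}
For $0<\rho<R/4$, let $I(\rho)=\int_0^{2\rho}\omega_\bA(s)\,ds/s$ and $\theta=I+\sqrt I$. Then
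\[
\int_{B\cap B_\rho(y)}\ell(x,z)\,k(z,y)\,dz\le C\theta(\rho)\,\ell(x,y),\qquad x\ne y\in B.
\]
\end{lemma}

\begin{proof}
For $s<R/2$, inequality \eqref{eq_moll} with $\bA^\circ=\bar\bA_{y,s}$ gives
\begin{equation}\label{eq_annulus}
\int_{s/2<\abs{z-y}<s}k(z,y)\,dz\le C\fint_{B_s(y)}\abs{\bA-\bar\bA_{y,s}}\le C\omega_\bA(s).
\end{equation}
Integrate this against $ds/s$ over $(0,2\rho)$.
Each $z\in B_\rho(y)\setminus\{y\}$ receives the weight $\log2$, so $\int_{B_\rho(y)}k(z,y)\,dz\le CI(\rho)$.
With $d=\abs{x-y}$, we have
\[
\ell(x,z)\le2\ell(x,y)+\tau(z),\qquad\text{where }\ \tau(z)=\log_+\frac d{2\abs{x-z}}.
\]
The function $\tau$ vanishes outside $B_{d/2}(x)$, and on that disk $k(\cdot,y)\le Cd^{-2}$.
Hence $\int\tau^2k(\cdot,y)\le C$.
By the Cauchy--Schwarz inequality, $\int_{B_\rho(y)}\tau\,k(\cdot,y)\le C\sqrt{I(\rho)}$.
Since $\ell(x,y)\ge1$, the lemma follows.
\end{proof}

\begin{theorem}\label{thm_green}
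Assume Conditions \ref{cond1} and \ref{cond2}, and let $\kappa=2\pi\sqrt{\det\bA}$.
For each $\epsilon>0$ there is a constant $C_\epsilon$ such that, for every $x\in B$ and almost every $y\in B$,
\begin{equation}\label{eq_green}
\abs{\kappa(y)G(x,y)-\ell(x,y)}\le\epsilon\,\ell(x,y)+C_\epsilon+\log\frac1{\dist(y,\partial B)}.
\end{equation}
\end{theorem}

\begin{proof}
Fix $x\in B$, and let $g=G(x,\cdot)$, extended by zero outside $B$.

\smallskip\noindent\textbf{Step 1: an integral inequality.}
Let $y\in B\setminus\{x\}$ be a Lebesgue point of $g$.
Taking $v=P_t$ in \eqref{eq_rep} and using Lemma \ref{lem_param}, we obtain
\[
\left\lvert\int gJ_t-P_t(x)+\int_{\partial B}P_t\,d\mu^x_B\right\rvert\le C+C\int_Bg(z)k(z,y)\,dz.
\]
Let $t\to0$. By the substitution $z=y+t\xi$ and dominated convergence,
\[
\int_{\bR^2}J_t=\int_{\bR^2}\frac{2\,d\xi}{(1+\bA_{t\abs\xi}(y)^{-1}\xi\cdot\xi)^2}
\longrightarrow\int_{\bR^2}\frac{2\,d\xi}{(1+\bA(y)^{-1}\xi\cdot\xi)^2}=\kappa(y).
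\]
Moreover $J_t(z)\le Ct^{-2}(1+\abs{z-y}/t)^{-4}$, which is the dilate of a radially decreasing integrable function.
As $y$ is a Lebesgue point, it follows that $\int\abs{g-g(y)}J_t\to0$, and so $\int gJ_t\to\kappa(y)g(y)$.
Finally, $P_t\to-\frac12\log Q=\ell(\cdot,y)+O(1)$ uniformly on $\partial B\cup\{x\}$.
Therefore
\begin{equation}\label{eq_int}
\abs{\kappa(y)g(y)-\ell(x,y)+\beta(y)}\le C+C\int_Bg(z)k(z,y)\,dz,
\end{equation}
where $\beta(y)=\int\ell(\cdot,y)\,d\mu^x_B$ satisfies $0\le\beta(y)\le\log(1/\dist(y,\partial B))$.

\smallskip\noindent\textbf{Step 2: absorption.}
Suppose for now that $\bA$ is Lipschitz on $\bR^2$.
By \eqref{eq_moll} with $\bA^\circ=\bA(y)$, the function $\abs{z-y}\,k(z,y)$ is then bounded.
Since $q<2$ and $g\in L^{q'}$, the right side of \eqref{eq_int} is bounded in $y$.
As $\beta\ge0$, $\kappa\ge2\pi\lambda$, and $\ell\ge1$, we conclude that
\[
M:=\esssup_{y\in B}\frac{g(y)}{\ell(x,y)}<\infty.
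\]
This finiteness is the only use of the Lipschitz assumption.
Now split the integral in \eqref{eq_int} at $\abs{z-y}=\rho$.
Using Lemma \ref{lem_small} inside and $k\le C\rho^{-2}$ outside, we get
\begin{equation}\label{eq_absorb}
\abs{\kappa(y)g(y)-\ell(x,y)+\beta(y)}\le CM\theta(\rho)\,\ell(x,y)+C\rho^{-2}.
\end{equation}
In particular $M\le C\theta(\rho)M+C\rho^{-2}$.
Since $\theta(\rho)\to0$ as $\rho\to0$, a first choice of $\rho$ gives $M\le C$.
A second choice of $\rho$ in \eqref{eq_absorb}, depending on $\epsilon$, gives \eqref{eq_green}.

\smallskip\noindent\textbf{Step 3: approximation.}
For general $\bA$ and $0<\delta<R/2$, let $L^\delta$ be the operator $L$ with $\bA$ replaced by the Lipschitz matrix $\bA_\delta$.
It satisfies Condition \ref{cond1} with the same constants.
Since $\bA_\delta$ is an average of translates of $\bA$, its mean oscillation on $B_s(y)$ is at most $\omega_\bA(s)$ for $y\in B$ and $s<R/2$.
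So \eqref{eq_annulus}, and with it Lemma \ref{lem_small}, holds for $\bA_\delta$ with the same $\omega_\bA$ and $\theta$.

Because $\bA_\delta\to\bA$ uniformly on $B$, we have $L^\delta\to L$ in norm as maps from $W^{2,q}(B)\cap W^{1,q}_0(B)$ to $L^q(B)$.
The inverses $G^\delta$ of $-L^\delta$ thus converge to $G$ in norm.
It follows that Step 2 applies to $L^\delta$ with constants independent of small $\delta$, and that $G^\delta(x,\cdot)\to G(x,\cdot)$ in $L^{q'}(B)$.
We pass to the limit in \eqref{eq_green} along a sequence converging almost everywhere.
\end{proof}

\section{Logarithmic potentials and regular points}\label{sec_reg}

For a compactly supported measure or function $\nu$, write $U\nu(x)=\int\ell(x,y)\,d\nu(y)$.
We use Frostman's theorem in the following form \cite[Theorems 3.3.2 and 3.3.4, Corollary 3.2.4]{Ransford}.
\emph{A compact set $K\subset\bR^2$ of positive area carries a probability measure $\nu$ such that, for some finite constant $V$, we have $U\nu\le V$ in $\bR^2$ and $U\nu=V$ Lebesgue almost everywhere on $K$.}

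\begin{lemma}\label{lem_charge}
Let $E\subset B$ be compact and nonempty, and let $0<\delta<\dist(E,\partial B)$.
There is a smooth $f\ge0$, supported in $\{\dist(\cdot,E)\le\delta\}$, such that $0\le Uf\le1$ in $B$ and $Uf=1$ on $E$.
\end{lemma}

\begin{proof}
Apply Frostman's theorem to $K=\{\dist(\cdot,E)\le\delta/2\}$.
Here $V\ge1$, since $\ell\ge1$ on $K\times K$.
The function $f=V^{-1}\nu*\eta_{\delta/2}$ has the stated properties, because $Uf=V^{-1}(U\nu)*\eta_{\delta/2}$.
\end{proof}

\begin{theorem}\label{thm_reg}
Let $\Omega\subset\bR^2$ be a bounded open set, and assume Conditions \ref{cond1} and \ref{cond2}.
Then $L$ and $\Delta$ have the same regular points on $\partial\Omega$.
\end{theorem}

\begin{proof}
Let $L_1$, $L_2$ be the operators $L$, $\Delta$ in either order, and let $G_i$, $\kappa_i$, $\overline H^i$ be the corresponding objects.
Theorem \ref{thm_green} applies to both.
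Suppose that $x_0\in\partial\Omega$ is regular for $L_1$.
It suffices to show that
\begin{equation}\label{eq_goal}
\limsup_{x\to x_0}\overline H^2_\varphi(x)\le\varphi(x_0)\qquad\text{for all }\varphi\in C(\partial\Omega),
\end{equation}
since \eqref{eq_goal} for $-\varphi$, together with \eqref{eq_order}, gives the matching lower limit.
By homogeneity we may assume $\abs\varphi\le1/2$.
Given $\epsilon\in(0,1)$, choose $\rho>0$ such that $B_{2\rho}(x_0)\subset B$ and
\[
\varphi\le\varphi(x_0)+\epsilon\quad\text{on }\partial\Omega\cap B_{2\rho}(x_0).
\]

\smallskip\noindent\textbf{Step 1: two nearly equal potentials.}
For $0<\delta<r<\rho/4$, let $f_\delta$ be given by Lemma \ref{lem_charge} with $E=\partial\Omega\cap\overline{B_r(x_0)}$, and set
\[
w_{i,\delta}=G_i(\kappa_if_\delta),\qquad i=1,2.
\]
Since $f_\delta$ is supported in $B_{2r}(x_0)$ and $Uf_\delta(x_0)=1$, we have $\norm{f_\delta}_{L^1}\le1/\log(1/(2r))$.
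Integrating \eqref{eq_green}, with $\epsilon/2$ in place of $\epsilon$, against $f_\delta$ gives
\[
\abs{w_{i,\delta}-Uf_\delta}\le\epsilon/2+\bigl(C_{\epsilon/2}+\log(1/\rho)\bigr)\norm{f_\delta}_{L^1}\quad\text{in }B.
\]
Also, $Uf_\delta\le\log(2/\rho)\norm{f_\delta}_{L^1}$ outside $B_\rho(x_0)$.
We can therefore fix $r$ so small that, for all $\delta\in(0,r)$ and $i=1,2$,
\begin{equation}\label{eq_close}
\abs{w_{i,\delta}-Uf_\delta}\le\epsilon\ \text{ in }B,\qquad Uf_\delta\le\epsilon\ \text{ in }B\setminus B_\rho(x_0).
\end{equation}

\smallskip\noindent\textbf{Step 2: an upper function for $L_1$.}
Let $\psi(x)=(1-\abs{x-x_0}/r)_+$.
The function $w_{1,\delta}+\epsilon$ is continuous on $\overline\Omega$ and satisfies $L_1(w_{1,\delta}+\epsilon)\le0$.
On $\partial\Omega$ we have $w_{1,\delta}+\epsilon\ge Uf_\delta\ge\psi$.
It is thus an upper function for $\psi$, and by \eqref{eq_close},
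\begin{equation}\label{eq_lower}
\overline H^1_\psi\le w_{1,\delta}+\epsilon\le w_{2,\delta}+3\epsilon\quad\text{in }\Omega.
\end{equation}

\smallskip\noindent\textbf{Step 3: an upper function for $L_2$.}
We have $0\le w_{2,\delta}\le1+\epsilon$, and $L_2w_{2,\delta}=0$ in $\{x\in\Omega:\dist(x,\partial\Omega)>\delta\}$.
By Proposition \ref{prop_krylov}(c), along some sequence $\delta\to0$ these functions converge, weakly in $W^{2,q}_{\rm loc}(\Omega)$ and locally uniformly, to a solution $w$ of $L_2w=0$ in $\Omega$.
From \eqref{eq_close} and \eqref{eq_lower},
\[
\overline H^1_\psi-3\epsilon\le w\le1+\epsilon\ \text{ in }\Omega,\qquad w\le2\epsilon\ \text{ in }\Omega\setminus B_\rho(x_0).
\]
Define
\[
v=\varphi(x_0)+1+2\epsilon-w.
\]
The constant $\varphi(x_0)+1+2\epsilon$ is positive and $c\le0$, so $L_2v\le0$.
Furthermore, $v\ge\varphi(x_0)+\epsilon$ in $\Omega$ and $v\ge1/2$ in $\Omega\setminus B_\rho(x_0)$.
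By the choice of $\rho$, $v$ is an upper function for $\varphi$. Hence
\[
\overline H^2_\varphi\le v\le\varphi(x_0)+5\epsilon+\bigl(1-\overline H^1_\psi\bigr)\quad\text{in }\Omega.
\]
Since $x_0$ is regular for $L_1$ and $\psi(x_0)=1$, the last term tends to $0$ at $x_0$.
As $\epsilon$ is arbitrary, \eqref{eq_goal} follows.
\end{proof}

\end{document}
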